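\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ao}{\mathbb{A}^1}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\virt}{^{\mathrm{vir}}}
\newcommand{\git}{/\!\!/}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Eu}{Eu}
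\DeclareMathOperator{\ind}{ind}

\title[Wall crossing for reductive stabilizers]{A wall crossing formula for arbitrary reductive stabilizers without Chern-Simons functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an explicit wall crossing formula for Artin stacks with good moduli spaces, assuming only that symmetric obstruction theories exist locally. The stabilizers on the wall may be any reductive groups, and strictly semistable points are allowed on both sides. The rank one case proves a conjecture of Kiem and Li.
\end{abstract}

\maketitle

\section{Introduction}

When a stability condition crosses a wall, the moduli space changes from one open substack $M_-$ of an Artin stack $\cM$ to another one, $M_+$. One would like to express the change of the invariants through the points of $\cM$ with infinite stabilizers. For sheaves on a Calabi-Yau three-fold this was done by Joyce-Song \cite{JS}. Their geometric input is a pair of identities for the Behrend function $\nu$ of \cite{Beh}, proved by writing $\cM$ locally as the critical locus of a Chern-Simons functional. The extensions of these identities by Bussi \cite{Bus}, Toda \cite{Tod} and Bu \cite{Bu1} also use such functionals. A symmetric obstruction theory provides only an almost closed 1-form, whose zero scheme need not be a critical locus \cite{PT}.

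Kiem-Li \cite[Theorem 1.1]{KL} found a formula that needs no functional. It applies to a simple flip in $\cM=[X/\CC^*]$, where $X$ is a Deligne-Mumford (DM) stack that has an equivariant symmetric obstruction theory and embeds equivariantly in a smooth DM stack. They conjectured that the embedding is unnecessary \cite[Conjecture 1.2]{KL}, and at the end of \cite[\S5]{KL} they proposed to replace $\CC^*$ by any reductive group.

The non-symmetric analogue of their conjecture was settled in \cite{CKL,AKLPR}. Kuhn-Liu-Thimm \cite{KLT} prove wall crossing formulas for symmetric obstruction theories on moduli of objects in abelian categories, where the relevant stabilizers are products of general linear groups. For $(-1)$-shifted symplectic stacks, which do have local functionals, generalized invariants were defined by Kiem-Li-Savvas \cite{KLS} and Bu-Ib\'a\~nez N\'u\~nez-Kinjo \cite{BIK}. The latter invariants depend on a stability measure. Their wall crossing is announced in \cite{BIK}, and the orthosymplectic case is proved in \cite{Bu2}.

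In this paper we prove a closed formula for \emph{all reductive stabilizers}, with no functional, no embedding and no properness assumption.

Let $\cM$ be an Artin stack with a good moduli space $M$. We assume that $\cM$ is \emph{locally symmetric} (Definition \ref{def-sym}). This holds if $\cM=[X/G]$ and $X$ has a $G$-equivariant symmetric obstruction theory. It also holds for truncations of $(-1)$-shifted symplectic stacks. A rational line bundle $L$ on $\cM$ determines the open substack $\cM^L$ of points that are semistable relative to $M$.

A \emph{fixed component} $\cF$ of $\cM$ is a connected component of the stack of pairs $(x,S)$, where $x\in\cM$ and $S\subset\Aut(x)$ is a torus, rigidified by $S$. Its rank is $r=\dim S$. For a character $w\ne0$ of $S$, let $n_w$ be the multiplicity of $w$ in the virtual representation $T_x\cM-\Lie\Aut(x)$, and let $n=\sum_{w\neq 0} n_w$. We put
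\begin{equation}\label{lambda}
\lambda_\cF(L)=(-1)^{n-r}\sum_B\frac1{|\det B|}\prod_{w\in B}\frac{n_w-n_{-w}}2 .
\end{equation}
Here $B$ runs over the sets of $r$ linearly independent characters of $S$ such that the weight of $L|_x$ is a combination of them with all coefficients positive, and $|\det B|$ is the index of the lattice that they span. The number \eqref{lambda} does not depend on the point of $\cF$. The components of rank zero are those of $\cM$ itself, and they have $\lambda_\cF=1$.

\begin{theo}\label{main}
To every locally symmetric stack $\cM$ with a good moduli space one can canonically attach a number $\DT(\cM)\in\QQ$ so that the following hold.
\begin{enumerate}
\item If $\cM$ is a DM stack, then $\DT(\cM)=\chi(\cM,\nu_\cM)$. If moreover $\cM$ is proper and has a symmetric obstruction theory, then $\DT(\cM)=\deg[\cM]\virt$.
\item For every rational line bundle $L$,
\begin{equation}\label{eq-main}
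\DT(\cM^L)=\sum_\cF\lambda_\cF(L)\cdot\DT(\cF),
\end{equation}
with finitely many non-zero terms. In particular, for $M_\pm=\cM^{L^{\pm1}}$,
\begin{equation}\label{eq-odd}
\DT(M_+)-\DT(M_-)=2\sum_{\cF\text{ of odd rank}}\lambda_\cF(L)\cdot\DT(\cF).
\end{equation}
\end{enumerate}
\end{theo}

The number $\DT(\cM)$ is the integral of a constructible function on $M$. We prove \eqref{eq-main} as an identity of such functions, and in this form it characterizes them (Theorem \ref{thm-mu}). For sheaves on a Calabi-Yau three-fold with a generic polarization, $\DT$ is the Joyce-Song invariant (Proposition \ref{prop-JS}).

For example, let a reductive group $G$ act on a projective scheme with an ample linearization $L_0$, and suppose that the semistable locus $X$ has an equivariant symmetric obstruction theory. Take $\cM=[X/G]$, and let $L$ be another linearized line bundle. Then $M_\pm$ are the GIT quotient stacks for $L_0\otimes L^{\pm\eps}$, and \eqref{eq-odd} is the generalization proposed in \cite{KL}. For $G=\CC^*$ it is their formula.

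In the case of $\CC^*$ we do not need a good moduli space. Let $T=\CC^*$ act on a separated DM stack $X$ with fixed substack $X^T$. Let $\Sigma_\pm$ be the set of $x\in X$ such that $\lim_{t\to0}t^{\pm1}x$ exists.

\begin{theo}\label{thm-conj}
Suppose $X$ has a $T$-equivariant symmetric obstruction theory and $\Sigma_\pm$ are closed. Let $M_\pm=[(X-\Sigma_\mp)/T]$. Then
\[
\chi(M_+,\nu_{M_+})-\chi(M_-,\nu_{M_-})=\sum_F(-1)^{n-1}\Bigl(\sum_{j\ne0}\frac{n_j}j\Bigr)\chi(F,\nu_F).
\]
Here $F$ runs over the connected components of $X^T$, $n_j$ is the dimension of the weight $j$ part of $T_pX$ at any $p\in F$, and $n=\sum_{j\ne0}n_j$. If $M_\pm$ and $X^T$ are proper, these Euler characteristics are the degrees of the virtual cycles. In particular, \cite[Conjecture 1.2]{KL} is true, even without the Simpleness Condition of \cite{KL}.
\end{theo}

The proof has two parts. First we prove the rank one formula at each fixed point. We write the Behrend function as the index of a perturbation of an almost closed 1-form, as in \cite{Beh,BF}, and compare the two sides of the wall by a Poincar\'e-Hopf argument. Then we construct the invariants and prove \eqref{eq-main} together, by induction on the dimension of the stabilizer $G$. For semisimple $G$ we define the invariant by adding a vector in the adjoint representation. The use of framings to count semistable objects, and of auxiliary wall crossings to compare them, goes back to Mochizuki \cite{Moc} and Joyce-Song. The main point of our induction is that the possible errors around a loop in a plane of characters add up to zero. We do not address the deformation invariance of $\DT(\cM)$ when $\cM$ has infinite stabilizers.

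In \S2 we discuss locally symmetric stacks and their fixed components. The index formula that we need is derived from Kashiwara's theorem in \S3. Theorems \ref{thm-conj} and \ref{main} are proved in \S4 and \S5, respectively. The Appendix contains the comparison with \cite{JS}.

\section{Locally symmetric stacks and fixed components}

We work over $\CC$. Stacks have affine diagonal and, except for the stack $\Fix$ below, are of finite type. On a DM stack, $\chi$ is the compactly supported Euler characteristic in which a point $x$ counts $1/|\Aut(x)|$. The Behrend function is multiplied by $(-1)^k$ under smooth pull-back of relative dimension $k$. Thus $\nu_{[W/G]}=(-1)^{\dim G}\nu_W$.

\subsection{Charts}
We use the following results of Alper-Hall-Rydh \cite[Theorem 1.1 and \S4]{AHR}.
\begin{enumerate}
\item[(A1)] Let $x\in\cM$ and let $H\subset\Aut(x)$ be reductive. There are an affine $H$-scheme $W$, a fixed point $p$, and a smooth affine morphism $([W/H],p)\to(\cM,x)$ inducing this inclusion. It is \'etale if $H$ has finite index.
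\item[(A2)] If $\cM\to M$ is a good moduli space and $x\in \cM$ is closed, then \'etale locally on $M$ we have $(\cM,x)=([W/\Aut(x)],p)$ with $W$ affine and $p$ fixed.
\item[(A3)] (Luna's fundamental lemma.) Let $H$ be reductive and let $p'\in W'$, $p\in W$ be fixed points of affine $H$-schemes. An affine \'etale morphism $([W'/H],p')\to([W/H],p)$ is, near $p'$, the base change of an \'etale morphism $W'\git H\to W\git H$.
\end{enumerate}
If $\Aut(x)$ is reductive, a \emph{chart} at $x$ is an \'etale morphism as in (A1) with $H=\Aut(x)^\circ$. Any two charts have a common refinement, by (A1) applied to their fiber product.

To \emph{shrink} $(W,p)$ means to invert an invariant function that is non-zero at $p$. By reductivity, after shrinking, an equivariant vector bundle with fiber $E$ at $p$ becomes $W\times E$. For the same reason, a smooth equivariant morphism $(U,u)\to(W,p)$ of affine schemes with fixed points factors, after shrinking, through an equivariant \'etale morphism $(U,u)\to (W\times E,(p,0))$.

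For a torus $S$, an $S$-torsor is a collection of line bundles. Hence a morphism $[U/S]\to[X/S]$ that induces the identity of $S$ at $u$ comes, after shrinking, from an equivariant morphism $U\to X$.

\subsection{Symmetric obstruction theories}
We call an affine scheme with a torus action \emph{symmetric} if it has an equivariant symmetric obstruction theory \cite{BF}. This property passes to equivariant \'etale neighborhoods and to products with representations. So it passes, after shrinking, to smooth equivariant neighborhoods of a fixed point. It also passes to the fixed scheme of a subtorus, by taking the fixed part of the obstruction theory \cite{GP}.

\begin{defi}\label{def-sym}
A stack $\cM$ is \emph{locally symmetric} if for every $x\in\cM$ and every torus $S\subset\Aut(x)$ there are a symmetric $S$-scheme $U$, a fixed point $u$, and a smooth morphism $([U/S],u)\to(\cM,x)$ inducing the inclusion of $S$.
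\end{defi}

\begin{exam}
Let $X$ be a DM stack with a $G$-equivariant symmetric obstruction theory. Then $[X/G]$ is locally symmetric. Indeed, a torus $S\subset\Aut(x)$ maps to $G$, and $[X/S]\to[X/G]$ is smooth. Applying (A1) to $[X/S]$ gives an equivariant \'etale $U\to X$ with a fixed point over $x$.

A d-critical stack is locally symmetric by (A1) and the existence of torus invariant critical charts \cite[\S2.6]{Joy}. By \cite{BBBJ}, this covers the truncations of $(-1)$-shifted symplectic stacks, such as moduli stacks of sheaves or complexes on a Calabi-Yau three-fold.
\end{exam}

\begin{lemm}\label{lem-sym}
Let $\cM$ be locally symmetric.
\begin{enumerate}
\item Let $S$ be a torus, $W$ an affine $S$-scheme with a fixed point $p$, and $[W/S]\to\cM$ a smooth morphism. Then there is a smooth equivariant $(U,u)\to(W,p)$ with $U$ symmetric and $u$ fixed.
\item Every stack smooth over $\cM$ is locally symmetric.
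\item If $\cM=[W/G]$ with $W$ affine and $S\subset G$ is a torus, then $[W^S/(N_G(S)/S)]$ and $[W^S/(Z_G(S)/S)]$ are locally symmetric.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Apply Definition \ref{def-sym} to the image of $S$. We get a smooth morphism $[U_0/S]\to\cM$ with $U_0$ symmetric. Now apply (A1) to $[W/S]\times_\cM[U_0/S]$ and the diagonal copy of $S$. After shrinking, the resulting $U$ is smooth and equivariant over both $W$ and $U_0$.

Part (2) follows from (1) and (A1). For (3), a torus in the stabilizer of $p\in W^S$ has the form $\tilde S/S$, where $\tilde S\subset G$ is a torus fixing $p$. Apply (1) to $[W/\tilde S]$ and use the smooth morphism $U^S\to W^S$.
\end{proof}

\subsection{Semistable loci and fixed components}
Let $\cM\to M$ be a good moduli space. A point lies in $\cM^L$ if some section of a positive power of $L$, defined \'etale locally on $M$, does not vanish there. The stack $\cM^L$ has a good moduli space over $M$.

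In a chart $[W/G]$, after shrinking, $L$ is given by a rational character $\theta$ of $G$. We write $W^\theta$ for the semistable locus. By the Hilbert-Mumford criterion, $q\in W^\theta$ if and only if $\langle\theta,\sigma\rangle\ge0$ for every one parameter subgroup $\sigma$ such that $\lim_{t\to0}\sigma(t)q$ exists. Thus $W^\theta$ depends only on the position of $\theta$ relative to finitely many rational hyperplanes, and we have the usual relation
\begin{equation}\label{vgit}
[W^\theta/G]^\xi=[W^{\theta+\eps\xi}/G],\qquad0<\eps\ll1 .
\end{equation}

Let $\Fix(\cM)$ be the stack of pairs $(x,S)$ rigidified by $S$. For a quotient of a scheme,
\begin{equation}\label{fix}
\Fix([W/G])=\coprod_{(S)}\,[W^S/(N_G(S)/S)],
\end{equation}
where $(S)$ runs over the conjugacy classes of tori in $G$. The formation of $\Fix(\cM)$ commutes with base change on $M$. So by (A2) and \'etale descent it is an Artin stack, locally of finite type, with a good moduli space over $M$. It is locally symmetric if $\cM$ is, by Lemma \ref{lem-sym}.

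We recall two facts for affine $W$. For $q\in W^S$, the orbit $Gq$ is closed if and only if $N_G(S)q$ is closed \cite{Lun}. Hence the closed points of $\Fix(\cM)$ are the pairs $(x,S)$ with $x$ closed. Also,
\begin{equation}\label{kempf}
(W^\theta)^S=\begin{cases}(W^S)^\theta&\text{if }\theta|_S=0,\\ \emptyset&\text{otherwise,}\end{cases}
\end{equation}
where semistability on $W^S$ refers to $Z_G(S)/S$. Indeed, an unstable point of $W^S$ has a destabilizing one parameter subgroup that commutes with $S$ \cite{Kem}.

\subsection{The coefficients}
Let $[W/G]$ be locally symmetric, with $G$ reductive. At $q\in W^S$ we have $T_x\cM-\Lie\Aut(x)=T_qW-\fg$. Since $\fg$ is self-dual, we may compute \eqref{lambda} from the representation $V=T_qW$. We write the result as $\lambda_S(\theta;V)$.

This number depends only on $\theta|_S$ and on the virtual representation $V-V^\vee$. On a symmetric scheme, $V-V^\vee$ is the fiber of a perfect complex, so it is locally constant along the fixed locus. By Lemma \ref{lem-sym}(1), the same is true on $W^S$. Thus $\lambda_\cF(L)$ is well defined. Replacing $B$ by $-B$ gives
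\begin{equation}\label{parity}
\lambda_S(-\theta;V)=(-1)^{\dim S}\lambda_S(\theta;V).
\end{equation}

\begin{lemm}\label{lem-comp}
For rational characters $\theta,\xi$ of $S$ and $0<\eps\ll1$,
\[
\lambda_S(\theta+\eps\xi;V)=\sum_{S'}\lambda_{S'}(\xi;V)\,\lambda_{S/S'}(\theta;V^{S'}),
\]
where $S'$ runs over the subtori of $S$ with $\theta|_{S'}=0$.
\end{lemm}

\begin{proof}
Let $B$ occur on the left. Write $B=B_1\sqcup B_2$, where the coefficients of $\theta$ are positive on $B_1$ and zero on $B_2$. The coefficients of $\xi$ are then positive on $B_2$. Let $S'$ be the identity component of the common kernel of $B_1$. Then $B_1$ occurs in $\lambda_{S/S'}(\theta;V^{S'})$, and $B_2|_{S'}$ occurs in $\lambda_{S'}(\xi;V)$. Moreover $|\det B|=|\det B_1|\cdot|\det(B_2|_{S'})|$.

Conversely, given $S'$ and two such bases, any lift of the second one to characters of $S$ gives a set $B$ occurring on the left. The sum of $n_w-n_{-w}$ over the lifts $w$ of a character $w'$ of $S'$ is $n_{w'}-n_{-w'}$. Finally, $n$ and $r$ are additive, so the signs agree.
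\end{proof}

\section{The Behrend function as an index}

Maulik-Treumann \cite{MT} extended Kashiwara's index theorem to orbifolds by a local to global argument, and deduced Behrend's formula for embeddable DM stacks. We need versions that are localized along a compact set and use no embedding, so we include the derivation.

\subsection{The index formula}
Consider a continuous section of a complex vector bundle of rank $k$ on a $k$-dimensional complex analytic DM stack. Its \emph{index} along a compact open subset of its zero set is the localized Euler class evaluated on the fundamental class. The index is invariant under homotopies with compact zero set.

Let $Z$ be an integral separated DM stack of dimension $k$. Let $b:\hat Z\to Z$ be its Nash blow-up, $Q$ the tautological rank $k$ quotient of $b^*\Omega_Z$, and $\Eu_Z$ the local Euler obstruction. A \emph{test function} is a function $\rho\ge0$ on an open subset of $Z$ which, in local embeddings of \'etale charts, is the restriction of a semialgebraic $C^2$ function. Its $(1,0)$-differential $\partial\rho$ defines a continuous section of $Q$.

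\begin{lemm}\label{lem-curve}
Let $\rho_1,\rho_2$ be test functions. Their common zero set has a neighborhood $O$ with the following property. If $a_1,a_2\ge0$ and $a_1\partial\rho_1+a_2\partial\rho_2$ vanishes at a point of $\hat Z$ over $z\in O$, then $a_1\rho_1(z)=a_2\rho_2(z)=0$.
\end{lemm}

\begin{proof}
Otherwise the curve selection lemma gives a semialgebraic arc $z(t)$ of counterexamples that tends to a common zero. We may assume that for $t>0$ it lies in one stratum of a Whitney stratification. By Whitney's condition (a), $z'(t)$ lies in every limit of tangent spaces at $z(t)$. Hence $\sum_i a_i(t)\frac d{dt}\rho_i(z(t))=0$. For small $t>0$, each $\rho_i(z(t))$ either vanishes identically or has positive derivative. So $a_i\rho_i=0$ along the arc, a contradiction.
\end{proof}

\begin{prop}\label{prop-index}
Let $\rho$ be a test function with compact zero set $K$. Then the index of $\partial\rho$ over $K$ is $(-1)^k\chi(K,\Eu_Z)$.
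\end{prop}

\begin{proof}
By Lemma \ref{lem-curve} and a linear homotopy, the index is defined and depends only on $K$. Call it $e(K)$. We claim that
\begin{equation}\label{add}
e(K_1\cup K_2)+e(K_1\cap K_2)=e(K_1)+e(K_2).
\end{equation}
Let $K_i$ be the zero set of $\rho_i$, let $K_{12}=K_1\cap K_2$, and take $O$ as in Lemma \ref{lem-curve}. Choose a continuous function $\beta\ge0$ supported in $O$ and equal to $1$ near $K_{12}$. Put $K_i'=K_i\cap\{\beta=0\}$ and
\[
s_1=\partial\rho_1+\beta\,\partial\rho_2,\quad s_2=\partial\rho_2+\beta\,\partial\rho_1,\quad
s=\partial(\rho_1\rho_2)+\beta\,\partial(\rho_1+\rho_2).
\]
By the lemma, scaling $\beta$ down to zero creates no zeros of $s_i$ in a punctured neighborhood of $K_i$. The zeros of $s_i$ near $K_i$ lie over $K_{12}\sqcup K_i'$. So $e(K_i)=e(K_{12})+\ind(s_i,K_i')$. In the same way, since $s=\partial(\rho_1\rho_2+\rho_1+\rho_2)$ near $K_{12}$,
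\[
e(K_1\cup K_2)=e(K_{12})+\ind(s,K_1')+\ind(s,K_2').
\]
Near $K_i'$, the linear homotopy from $s$ to $s_i$ vanishes only over $K_i'$. To see this, apply the lemma to $(\rho_1,\rho_2)$ inside $O$, and to $(\rho_1\rho_2,\rho_i)$ outside $O$. This proves \eqref{add}.

Each point of $Z$ has a neighborhood $[Z'/\Gamma]$, where $Z'$ is an analytic subset of a ball in a unitary representation of a finite group $\Gamma$. By adding to $\rho$ functions that vanish exactly on smaller closed balls, we write $K$ as a finite union of zero sets, each lying in such a neighborhood. By \eqref{add} we may assume that $K\subset[Z'/\Gamma]$. Passing to $Z'$ multiplies both sides by $|\Gamma|$.

The conormal variety of $Z'$ is the birational image of the bundle on $\hat Z'$ formed by the covectors that map to zero in $Q$. So $e(K)$ is its intersection number with the graph of $\partial\rho$ over $\{\rho\le c\}$, for small $c>0$. The conormal variety is the characteristic cycle of $(-1)^k\Eu_{Z'}$, and Kashiwara's index theorem \cite{Kas} states that this intersection number is $(-1)^k\chi(\{\rho\le c\},\Eu_{Z'})$. The set $\{0<\rho\le c\}$ contributes zero, because $\rho$ is a trivial stratified fibration over $(0,c]$.
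\end{proof}

\subsection{Virtual cycles}
We recall the following from \cite[\S1, \S3 and Theorem 4.9]{Beh}. A symmetric obstruction theory is \'etale locally given by an almost closed 1-form $\omega$ on a smooth $Y$. This means that the space is the zero scheme $U$ of $\omega$, and that $d\omega\in I_U\cdot\Omega_Y^2$. The normal cone $C_{U/Y}\subset T^*Y$ is conic Lagrangian, and
\begin{equation}\label{cone}
[C_{U/Y}]=\sum m_i[T^*_{Z_i}Y],\qquad\nu_U=\sum m_i(-1)^{\dim Z_i}\Eu_{Z_i}.
\end{equation}

\begin{prop}\label{prop-beh}
If $N$ is a proper DM stack with a symmetric obstruction theory $E$, then $\deg[N]\virt=\chi(N,\nu_N)$.
\end{prop}

\begin{proof}
Write the intrinsic normal cone as a cycle $\sum m_i[\mathfrak C_i]$ in the bundle stack $\mathfrak E=h^1/h^0(E^\vee)$. Let $Z_i\subset N$ be the image of $\mathfrak C_i$. The obstruction sheaf is $\Omega_N$, so on the Nash blow-up of $Z_i$ we have a surjection $b^*\mathfrak E\to Q$. By \eqref{cone}, its kernel maps properly and birationally onto $\mathfrak C_i$. Hence
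\[
[N]\virt=\sum m_i\,b_*\bigl(c_{\mathrm{top}}(Q)\cap[\hat Z_i]\bigr).
\]
Now apply Proposition \ref{prop-index} with $\rho=0$.
\end{proof}

\begin{rema}\label{rem-red}
Let $N=M_\pm$ be as in Theorem \ref{thm-conj}, and proper. The proposition applies to any symmetric obstruction theory on $N$. One can also define $[N]\virt$ directly from $X$, by descending its cone and intersecting with the zero section inside the kernel of the cosection $\Omega_X\to\cO_X$ given by the action. This kernel is a bundle stack with coarse sheaf $\Omega_N$. By \eqref{cone} for $X$, each component of the cone is again generically the kernel of the map to $\Omega_{Z_i}$. So the same proof applies.
\end{rema}

\section{A wall crossing formula for $\CC^*$-actions}

Let $T=\CC^*$. For a representation $E$ of $T$, let $\sigma(E)$ be the sum of the reciprocals of its non-zero weights, counted with multiplicity. For an affine $T$-scheme $W$ with a fixed point $p$, let
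\[
W^\pm=\{q\in W\mid\lim_{t\to0}t^{\pm1}q=p\},\qquad\PP W^\pm=[(W^\pm-p)/T].
\]

\begin{theo}\label{thm-local}
Suppose $[W/T]$ is locally symmetric, and let $n$ be the dimension of the moving part of $T_pW$. Then
\[
\chi(\PP W^+,\nu_{[W/T]})-\chi(\PP W^-,\nu_{[W/T]})=(-1)^{n-1}\sigma(T_pW)\cdot\nu_{W^T}(p).
\]
\end{theo}

For a critical locus with weights $0,\pm1$, this is the second identity of \cite[Theorem 5.11]{JS}.

\subsection{Horizontal forms}
Let $V=V_0\oplus V^+\oplus V^-$ be a representation of $T$. Choose coordinates $z$ on the fixed part $V_0$, and coordinates $x_1,\dots,x_n$ on the moving part with $t\cdot x=(t^{l_i}x_i)$. We assume $n>0$. Let $g_j$ be non-constant monomials in $x$ that generate $\CC[x]^T$, and put
\[
v=\sum l_ix_i\frac\partial{\partial x_i},\qquad h=\sum l_i|x_i|^2,\qquad\rho'=\sum|g_j|^2,\qquad\rho=|z|^2+\rho'.
\]
The zero set of $\rho$ is $V^+\cup V^-$. The sets $R=\{\rho\le c,\ |h|\le c\}$, for $c>0$, form a basis of compact neighborhoods of the origin.

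For $\pm s>0$, the orbifold $N_s=[\{h=s\}/S^1]$ is identified with the complex orbifold $[(V-(V_0\oplus V^\mp))/T]$. Its cotangent bundle is the descent of the bundle of $(1,0)$-covectors that annihilate $v$.

We call a continuous $S^1$-invariant $(1,0)$-form $\alpha$ on $R$ \emph{horizontal} if $\alpha(v)=0$. Both $\partial\rho$ and $\partial\rho'$ are horizontal. Suppose $\alpha$ is horizontal and has no zero on $\{\rho=c\}$. Then it has a total index $\ind_\pm(\alpha)$ on the part of $N_{\pm c}$ where $\rho\le c$. By invariance, $\alpha$ has no $dx_i$ components at points of $V_0$. So its restriction to $R\cap V_0$ also has a total index, which we denote by $\ind_0(\alpha)$. If $V_0=0$, this index is $1$.

The next lemma is in the spirit of the degree theory for $S^1$-equivariant orthogonal maps \cite{Ryb}.

\begin{lemm}\label{lem-PH}
We have $\ind_+(\alpha)-\ind_-(\alpha)=(-1)^{n-1}\sigma(V)\ind_0(\alpha)$.
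\end{lemm}

\begin{proof}
Choose $c'<c$ so that $\alpha$ has no zero where $\rho\ge c'$. Choose a form $\alpha_0$ on $R\cap V_0$ that has finitely many zeros and agrees with $\alpha$ where $\rho\ge c'$, and pull it back to $R$. Let $\beta$ be a continuous function of $\rho$ that equals $1$ for $\rho\le c'$ and $0$ for $\rho=c$. Replacing $\alpha$ by
\[
\beta(\alpha_0+\partial\rho')+(1-\beta)\alpha
\]
does not change its boundary values, and hence does not change the three indices.

The zeros of the new form with $\rho\ge c'$ make up a compact set disjoint from $V_0$. Away from $V_0$, the function $h$ is a submersion and $S^1$ acts with finite stabilizers. So the contribution of these zeros to the index on $N_s$ is independent of $s\in[-c,c]$.

The other zeros make up the sets $\{q\}\times(V^+\cup V^-)$ with $\alpha_0(q)=0$. Apply Proposition \ref{prop-index} to $\rho'$ on the smooth $(n-1)$-dimensional quotients of $V^+\oplus V^-$. It shows that such a set contributes $\ind(\alpha_0,q)\cdot(-1)^{n-1}\chi(\PP V^\pm)$ to $\ind_\pm$. Finally, $\chi(\PP V^\pm)=\sum_{\pm l_i>0}1/|l_i|$.
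\end{proof}

\subsection{Almost closed forms}
Let $W$ be symmetric. By \cite[\S2]{BF}, after shrinking, $W$ is the zero scheme of an invariant almost closed 1-form $\omega$ on a smooth affine $T$-variety $Y$ with $T_pY=T_pW=:V$. Choose an equivariant \'etale morphism $(Y,p)\to(V,0)$. By (A3), it identifies an invariant analytic neighborhood of $p$ with $\{\rho<c_0\}\subset V$ for some $c_0>0$. We work in this neighborhood.

The form $\omega$ need not be horizontal. The following variant of the estimate along arcs in \cite[\S3.3]{KL} shows that it is nearly so.

\begin{lemm}\label{lem-est}
For every $\eps>0$, we have $|\omega(v)|\le\eps|v||\omega|$ in a neighborhood of $W$.
\end{lemm}

\begin{proof}
Let $f=\omega(v)$. By invariance, $df=-\iota_vd\omega$. Since $\omega$ is almost closed, locally $|df|\le A|v||\omega|$ for a constant $A$. If the lemma fails, curve selection gives a real analytic arc $\gamma$ with $\gamma(0)\in W$, on which $|f|>\eps|v||\omega|$ for $t>0$. Then $f(\gamma(0))=0$ and $|(f\circ\gamma)'|\le A'|f\circ\gamma|$. This forces $f\circ\gamma=0$, a contradiction.
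\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-local}]
We may assume $n>0$. Suppose first that $W$ is symmetric. For a covector $\zeta$ at a point outside $V_0$, put
\[
P\zeta=\zeta-\zeta(v)\,\partial h/|v|^2 .
\]
Then $(P\zeta)(v)=0$ and $|P\zeta-\zeta|=|\zeta(v)|/|v|$. The invariant function $\omega(v)$ is $O(|x|^2)$. So $P\omega$ extends to a horizontal form that equals $\omega$ along $V_0$.

Let $C=C_{W/Y}$. By Lemmas \ref{lem-est} and \ref{lem-curve}, we may choose $c$ so small that $|\omega|\le2|P\omega|$ on $R$, and that over $R$ the graph of $\partial\rho$ meets $C$ only where $\rho=0$. For small $u\in\CC^*$, consider the horizontal form
\[
\alpha_u=P\omega-u\,\partial\rho .
\]
Suppose $\alpha_{u_i}(y_i)=0$, where $u_i\to0$ and $y_i\to y$ in $R$. Then $\omega(y_i)=O(|u_i|)$, so $y\in W$. By Lemma \ref{lem-est}, $(\omega-P\omega)(y_i)=o(|u_i|)$. Hence
\begin{equation}\label{limit}
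\omega(y_i)/u_i\longrightarrow\partial\rho(y).
\end{equation}
Since $C$ is the limit of the graphs of $\omega/u$, we get $\partial\rho(y)\in C$, and therefore $\rho(y)=0$. In particular, for small $u$ the form $\alpha_u$ has no zero on $R\cap\{\rho=c\}$.

We now compute its indices. Let $D\subset T^*Y\times\Ao$ be the closure of the family of graphs of $\omega/u$. It is $T$-invariant and flat over $\Ao$, with central fiber $C$. Take the part of $D$ over $\{h=\pm c,\ \rho<c\}$ and divide it by $S^1$. On this complex analytic stack, consider the section $P\zeta-\partial\rho$ of the pull-back of $\Omega_{N_{\pm c}}$, where $\zeta$ is the tautological covector. By \eqref{limit}, its zero set is proper over a small disk in $\Ao$. Hence its index is the same on all fibers over that disk.

For $u\ne0$ the section is $\alpha_u/u$, and its index is $\ind_\pm(\alpha_u)$. For $u=0$ we use \eqref{cone}. The $Z_i$ are $T$-invariant, so $P\zeta=\zeta$ on $T^*_{Z_i}Y$, and this variety descends to the conormal variety of $[Z_i/T]$ in $N_{\pm c}$. Its intersection number with the graph of $\partial\rho$ is computed by Proposition \ref{prop-index}. Thus
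\[
\ind_\pm(\alpha_u)=\sum m_i(-1)^{\dim Z_i-1}\chi(\PP V^\pm,\Eu_{Z_i})=\chi(\PP W^\pm,\nu_{[W/T]}).
\]
The scheme $W^T$ is the zero scheme of the almost closed form $\omega|_{V_0}$. For $c$ small enough, the same deformation on $V_0$, with no quotient, gives $\ind_0(\alpha_u)=\nu_{W^T}(p)$. Lemma \ref{lem-PH} now proves the theorem for symmetric $W$.

For general $W$, let $d(W)$ be the left side of the formula minus the right side. By (A3), it is unchanged on passing to an equivariant \'etale neighborhood of $p$. So by Lemma \ref{lem-sym}(1) there is a representation $E_0$ such that $d(W\times E)=0$ for all $E\supset E_0$. The stack $\PP(W\times E)^\pm$ is the disjoint union of $\PP E^\pm$ and a vector bundle over $\PP W^\pm$. It follows that
\[
(-1)^{\dim E}d(W\times E)=d(W)-\sigma(E)\bigl(\nu_W(p)-(-1)^n\nu_{W^T}(p)\bigr).
\]
Taking two representations $E\supset E_0$ with different $\sigma(E)$ gives $d(W)=0$.
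\end{proof}

The last step also recovers the identity $\nu_W(p)=(-1)^n\nu_{W^T}(p)$ of \cite{BF,LQ}.

\subsection{Simple flips}

\begin{proof}[Proof of Theorem \ref{thm-conj}]
Let $\nu=\nu_{[X/T]}$. By additivity, the left side is
\[
\chi([(\Sigma_+-X^T)/T],\nu)-\chi([(\Sigma_--X^T)/T],\nu).
\]
As in \cite{KL}, the weights on $X$ may be fractional. Replacing $T$ by a cover of degree $e$ multiplies them by $e$ and divides both sides by $e$. By Sumihiro's theorem for DM stacks \cite[\S4.1]{AHR}, we may therefore assume that $X$ is covered by finitely many equivariant \'etale morphisms $W\to X$ with $W$ affine. The preimage of $X^T$ in $W$ is $W^T$.

Since $X$ is separated, the limit map $\ell:\Sigma_+\to X^T$ is well defined on points. Let $p\in W^T$ have image $\bar p$, and let $\ell(x)=\bar p$. After a substitution $t\mapsto t^a$, the orbit map of $x$ extends to $\Ao\to X$. The fiber product $\Ao\times_XW$ is separated, \'etale and $\CC^*$-equivariant over $\Ao$. So each of its points over $0$ lies on a unique section. Exactly $|\Aut(\bar p)|$ of these points map to $p$. As $X$ is separated, the sections through them correspond to the lifts of $x$ to $W^+$. Hence $\ell$ is constructible, and
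\[
\chi([(\ell^{-1}(\bar p)-\bar p)/T],\nu)=\chi(\PP W^+,\nu_{[W/T]})/|\Aut(\bar p)|.
\]
The same holds for $\Sigma_-$. Integrating Theorem \ref{thm-local} over $X^T$ gives the formula. The statement on virtual cycles follows from Proposition \ref{prop-beh} and Remark \ref{rem-red}.
\end{proof}

\section{A wall crossing formula for reductive stabilizers}

\subsection{Local invariants and their defects}
A \emph{germ} is a triple $\bx=(W,G,p)$, where $G$ is a connected reductive group, $W$ is an affine $G$-scheme with $[W/G]$ locally symmetric, and $p$ is a fixed point. Its \emph{level} is $\dim G$. For a torus $S\subset G$ we put
\[
\bx_S=(W^S,Z_G(S)/S,p),\quad k_S=[N_G(S):Z_G(S)],\quad\lambda_S(\theta)=\lambda_S(\theta;T_pW).
\]

\begin{defi}
A \emph{local invariant} is a function $\mu$ from germs to $\QQ$ with the following properties.
\begin{enumerate}
\item[(L1)] If $\bx'$ is a chart of $[W/G]$ at $p$, then $\mu(\bx')=\mu(\bx)$. Hence $\mu(x)$ is defined at every point with reductive stabilizer of a locally symmetric stack.
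\item[(L2)] For every germ, the values at the closed orbits form a constructible function on $W\git G$.
\item[(L3)] If a non-trivial central torus of $G$ acts trivially on $W$, then $\mu(\bx)=0$.
\end{enumerate}
\end{defi}

Fix a local invariant $\mu$. Let $\cN$ be locally symmetric with good moduli space $N$, and let $f:N\to M$ be a morphism. Identifying points of $N$ with closed points of $\cN$, we define a constructible function on $M$ by
\[
\langle\cN\rangle(m)=\int_{y\in f^{-1}(m)}\frac{\mu(y)}{|\pi_0\Aut(y)|}\,d\chi .
\]
By (L1) and the orbit-stabilizer formula, passing to a finite \'etale cover of $\cN$ multiplies $\langle\cN\rangle$ by the degree of the cover.

The function $\mu$ vanishes on all but finitely many terms of \eqref{fix}. To see this, embed the affine scheme $W$ in a representation $V$, and let $S$ lie in a fixed maximal torus. Consider the weights of $V\oplus\fg$ that vanish on $S$, and let $\bar S$ be the identity component of their common kernel. There are finitely many possible $\bar S$. The torus $\bar S/S$ is central in $Z_G(S)^\circ/S$ and acts trivially on $W^S$, hence on its Luna slices. So by (L3), $\mu$ vanishes on the term of $S$ unless $S=\bar S$.

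Thus $\mu$ is supported on a finite type part of $\Fix(\cM)$, and we can define the \emph{defect}
\[
\Delta(\cM,L)=\langle\cM^L\rangle-\sum_\cF\lambda_\cF(L)\langle\cF\rangle .
\]
It is a constructible function on $M$. For a germ $\bx$ and a rational character $\theta$, let $\Delta(\bx,\theta)$ and $I(\bx,\theta)$ be the values of $\Delta([W/G],\theta)$ and $\langle[W^\theta/G]\rangle$ at the image of $p$. The description of the closed points of $\Fix$ gives
\begin{equation}\label{defect}
\Delta(\bx,\theta)=I(\bx,\theta)-\sum_{(S)}\frac{\lambda_S(\theta)}{k_S}\,\mu(\bx_S).
\end{equation}

\begin{lemm}\label{lem-def}
\begin{enumerate}
\item If $\bx$ is a chart at a closed point $x\in\cM$ and $\theta$ is the weight of $L|_x$, then $\Delta(\cM,L)(x)=\Delta(\bx,\theta)/|\pi_0\Aut(x)|$.
\item We have $\Delta(\bx,0)=0$. The number $\Delta(\bx,\theta)$ depends only on the position of $\theta$ relative to finitely many rational hyperplanes.
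\item If $\theta\ne0$, then $\Delta(\bx,\theta)+\mu(\bx)$ involves only values of $\mu$ at levels below $\dim G$.
\item If a non-trivial central torus $A\subset G$ acts trivially on $W$, then $\Delta(\bx,\theta)=0$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) The defect commutes with \'etale base change on $M$. By (A3) and common refinements, $\Delta(\bx,\theta)$ is therefore independent of the chart. By (A2), we may assume that $\cM=[W/\Aut(x)]$. Then $[W/G]\to\cM$ is finite \'etale of degree $|\pi_0\Aut(x)|$, and so are the induced maps on semistable loci and on $\Fix$.

Part (2) is clear from \eqref{defect}. For (3), note that $\theta$ vanishes on the identity component of the stabilizer of any point of $W^\theta$. For (4), property (L3) gives $I(\bx,\theta)=0$, and $\mu(\bx_S)=0$ when $S\not\supset A$. When $S\supset A$, the weights of $T_pW$ do not span the rational characters of $S$, so $\lambda_S(\theta)=0$.
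\end{proof}

\begin{lemm}\label{lem-cocycle}
Let $\theta,\xi$ be rational characters of $G$, and let $J_\theta$ be the fiber of $W^\theta\git G\to W\git G$ over the image of $p$. For $0<\eps\ll1$,
\[
\Delta(\bx,\theta+\eps\xi)=\int_{J_\theta}\Delta([W^\theta/G],\xi)\,d\chi+\sum_{(S'),\ \theta|_{S'}=0}\frac{\lambda_{S'}(\xi)}{k_{S'}}\,\Delta(\bx_{S'},\theta).
\]
\end{lemm}

\begin{proof}
By \eqref{vgit}, \eqref{fix} and \eqref{kempf}, the integral equals
\[
I(\bx,\theta+\eps\xi)-\sum_{(S'),\ \theta|_{S'}=0}\frac{\lambda_{S'}(\xi)}{k_{S'}}\,I(\bx_{S'},\theta).
\]
Here the coefficient of $S'$ may be computed at $p$, because $p$ lies in the closure of every $Z_G(S')$-orbit in $W^{S'}$ over the image of $p$. Now substitute \eqref{defect} for the remaining defects. The terms $I$ cancel, and we must show that
\[
\sum_{(S)}\frac{\lambda_S(\theta+\eps\xi)}{k_S}\mu(\bx_S)=\sum_{(S'),\ \theta|_{S'}=0}\ \sum_{(S/S')}\frac{\lambda_{S'}(\xi)\,\lambda_{S/S'}(\theta)}{k_{S'}\,k_{S/S'}}\mu(\bx_S),
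\]
where the inner sum refers to the germ $\bx_{S'}$. Expand the left side by Lemma \ref{lem-comp}. By the orbit-stabilizer formula, each side becomes the sum of $\lambda_{S'}(\xi)\lambda_{S/S'}(\theta)\mu(\bx_S)$ over the conjugacy classes of pairs $S'\subset S$ with $\theta|_{S'}=0$, weighted by $1/[N_G(S')\cap N_G(S):Z_G(S)]$.
\end{proof}

\subsection{The induction}
Let $G'=[G,G]$, with Lie algebra $\fg'$. The \emph{framing} of $\bx$ is the germ
\[
\bx^\sharp=(W\times\fg',\,G\times\CC^*,\,(p,0)),
\]
where $G$ acts on $\fg'$ by the adjoint action and $\CC^*$ acts on $\fg'$ by scaling. Note that $(\fg')^{G'}=0$.

When the rational characters of the group of a germ $\by$ form a line $\QQ\theta$, we put
\[
\delta(\by)=\Delta(\by,\theta)-\Delta(\by,-\theta).
\]
This is independent of $\theta$ up to sign. For $\by=\bx^\sharp$ with $G$ semisimple, we take $\theta$ to be the standard character of $\CC^*$.

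\begin{theo}\label{thm-mu}
There is a unique local invariant $\mu$ such that $\mu(W,1,p)=\nu_W(p)$ and all defects vanish.
\end{theo}

\begin{proof}
We construct local invariants $\mu_d$ for $d\ge0$. The invariant $\mu_d$ will vanish above level $d$ and agree with $\mu_{d-1}$ below level $d$. Writing $\Delta_d$ and $\delta_d$ for its defects, we require:
\begin{enumerate}
\item[$(a_d)$] $\Delta_d(\bx,\theta)=0$ for all $\theta$, if $\bx$ has level at most $d$;
\item[$(b_d)$] $\Delta_d(\bx,\theta)$ is independent of $\theta\ne0$, if $\bx$ has level $d+1$.
\end{enumerate}
Let $\mu_0$ be the Behrend function at level $0$. Then $(a_0)$ is trivial. At level one we have $G=\CC^*$, and $J_\theta$ is the coarse space of $\PP W^\pm$ for $\pm\theta>0$. Moreover $\lambda_G(1)-\lambda_G(-1)=(-1)^{n-1}\sigma(T_pW)$. So $(b_0)$ is Theorem \ref{thm-local}.

\smallskip
\noindent{\bf Construction of $\mu_d$.} Let $\bx$ have level $d\ge1$. We define
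\begin{equation}\label{def-mu}
\mu_d(\bx)=\begin{cases}\Delta_{d-1}(\bx,\theta)\ \text{ for any }\theta\ne0,&\text{if $G$ is not semisimple},\\[2pt]
(-1)^{d-1}\delta_{d-1}(\bx^\sharp)/d,&\text{if $G$ is semisimple}.\end{cases}
\end{equation}
This is well defined by $(b_{d-1})$. Property (L1) follows from Lemma \ref{lem-def}(1), since after shrinking, the framing of a chart is a chart of the framing. Property (L3) follows from Lemma \ref{lem-def}(4).

For (L2), the closed points of level $d$ form a locally closed subset of any good moduli space. If $(W,G,p)$ is a chart at one of them, then after shrinking, $W^G$ maps onto a neighborhood of that point in this subset. On $W^G$, the function $q\mapsto\mu_d(W,G,q)$ is by \eqref{def-mu} the restriction of a constructible function on $W\git G$. Thus $\mu_d$ is a local invariant. Statement $(a_d)$ follows from $(a_{d-1})$, \eqref{def-mu} and Lemma \ref{lem-def}(2),(3).

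We also claim that
\begin{equation}\label{framed}
\delta_d(\bx^\sharp)=0\quad\text{if $G$ is semisimple of dimension $d$}.
\end{equation}
The semistable locus of $\bx^\sharp$ for the negative character is empty. For the positive character, the identity component of a stabilizer lies in $G$ and fixes a non-zero vector of $\fg$, so it has dimension less than $d$. The terms with $S=1$ cancel in $\delta$. The torus $S=\CC^*$ has $(\bx^\sharp)_S=\bx$ and $\lambda_S(1)-\lambda_S(-1)=(-1)^{d-1}d$. Every other torus is non-central and gives a germ of level less than $d$. Therefore
\[
\delta_d(\bx^\sharp)=\delta_{d-1}(\bx^\sharp)-(-1)^{d-1}d\,\mu_d(\bx)=0 .
\]

It remains to prove $(b_d)$. Let $\bx$ have level $d+1\geq 2$, and let $Z$ be the connected center of $G$. If $Z=1$, there is nothing to prove.

\smallskip
\noindent{\bf The case $\dim Z\ge2$.} Apply Lemma \ref{lem-cocycle} with $\theta\ne0$. The stabilizers on $W^\theta$ have dimension at most $d$, so the integral vanishes by $(a_d)$ and Lemma \ref{lem-def}(1). The terms with $S'\ne1$ also vanish by $(a_d)$. Hence $\Delta_d(\bx,\theta+\eps\xi)=\Delta_d(\bx,\theta)$. By Lemma \ref{lem-def}(2), $\Delta_d(\bx,\cdot)$ is then constant on every rational segment that avoids the origin. Any two non-zero characters are joined by a chain of such segments.

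\smallskip
\noindent{\bf The case $\dim Z=1$.} Now $\dim G'=d\ge1$, and we must show that $\delta_d(\bx)=0$. Write $\bx^\sharp=(\tilde W,\tilde G,\tilde p)$. The rational characters of $\tilde G$ form a plane. The function $\Delta_d(\bx^\sharp,\cdot)$ is constant on the open sectors cut out by finitely many rational rays, so its jumps around the origin add up to zero.

Let $\eta$ span a rational ray, and let $\xi$ point across it counterclockwise. By Lemma \ref{lem-cocycle}, the jump at $\eta$ is
\begin{multline}\label{jump}
\int_{J_\eta}\Bigl(\Delta_d([\tilde W^\eta/\tilde G],\xi)-\Delta_d([\tilde W^\eta/\tilde G],-\xi)\Bigr)d\chi\\
+\sum_{(S)\ne1,\ \eta|_S=0}\frac{\lambda_S(\xi)-\lambda_S(-\xi)}{k_S}\,\Delta_d((\bx^\sharp)_S,\eta).
\end{multline}

We first show that the integrand vanishes. By $(a_d)$, we need only consider a closed point $(q,e)$ of $[\tilde W^\eta/\tilde G]$ whose stabilizer has dimension $d+1$. The identity component of this stabilizer is then $(\ker\eta)^\circ$, which contains $G'$. So $e=0$, the identity component is $G'\times\CC^*$, and $G_q^\circ=G'$. Let $\by$ be a chart of $[W/G]$ at $q$. After shrinking, $\by^\sharp$ is a chart at $(q,0)$. The integrand at this point is a multiple of $\delta_d(\by^\sharp)$, which is zero by \eqref{framed}.

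In the sum in \eqref{jump}, the germ $(\bx^\sharp)_S$ has level at most $d$ unless $S$ is a rank one subtorus of the connected center $Z\times\CC^*$. So only these tori contribute. Each of them occurs for exactly two opposite rays $\pm\eta$, with directions $\pm\xi$. Its total contribution is
\[
\pm\bigl(\lambda_S(\xi)-\lambda_S(-\xi)\bigr)\,\delta_d((\bx^\sharp)_S).
\]
There are three possibilities.
\begin{itemize}
\item If $S=Z$, then $(\bx^\sharp)_S=(\bx_Z)^\sharp$. The group $G/Z$ is semisimple of dimension $d$, so the contribution is zero by \eqref{framed}.
\item If $S$ surjects onto both $Z$ and $\CC^*$, then $\tilde W^S=W^Z\times0$. The central torus $(Z\times\CC^*)/S$ acts trivially on it, so the contribution is zero by Lemma \ref{lem-def}(4).
\item If $S=\CC^*$, then $(\bx^\sharp)_S=\bx$, and the contribution is $\pm d\cdot\delta_d(\bx)$.
\end{itemize}
Since the jumps add up to zero, $\delta_d(\bx)=0$. This proves $(b_d)$.

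\smallskip
We now define $\mu(\bx)=\mu_d(\bx)$ for any $d\ge\dim G$. All its defects vanish, by $(a_d)$ and Lemma \ref{lem-def}(1). Conversely, the vanishing of the defects forces \eqref{def-mu} at each level, so $\mu$ is unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
With $\mu$ as in Theorem \ref{thm-mu}, define
\[
\DT(\cM)=\int_{x\in M}\frac{\mu(x)}{|\pi_0\Aut(x)|}\,d\chi .
\]
The same integral defines $\DT(\cF)$, since $\mu$ is supported on a finite type part of $\Fix(\cM)$. Part (1) follows from the normalization of $\mu$ and Proposition \ref{prop-beh}. Integrating $\Delta(\cM,L)=0$ over $M$ gives \eqref{eq-main}. Formula \eqref{eq-odd} then follows from \eqref{parity}.
\end{proof}

\begin{exam}
For the weight one action on $\Ao$, formula \eqref{eq-main} gives $\DT([\Ao/\CC^*])=1/2$.

Now let $\cM=[\mathrm{Sym}^m\CC^2/(SL_2\times\CC^*)]$ with $m$ odd, and let $L$ be the scaling character. Then $M_-$ is empty, and $M_+$ is the stack of stable binary forms of degree $m$, which is smooth of even dimension. The scaling torus has fixed component $BSL_2$, with $2\lambda=-(m+1)$. The other contributing tori of odd rank fix a monomial $x^{m-i}y^i$ with $i<m/2$. They have fixed component $[\Ao/\CC^*]$ and $2\lambda=(H_{m-i}-H_i)/2$, where $H_j=1+\frac12+\dots+\frac1j$.

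For $m=1$ the stack $M_+$ is empty, which gives $\DT(BSL_2)=1/8$. Hence
\[
\chi(M_+)=-\frac{m+1}8+\frac14\sum_{0\le i<m/2}(H_{m-i}-H_i).
\]
For $m=3$ this is $1/12$, and indeed $M_+$ is one point with an automorphism group of order $12$. For $m=5$ it is $7/40$. This agrees with the value $\frac12(\frac1{60}-\frac16+\frac12)$ obtained by stratifying according to the multiplicities of the roots.
\end{exam}

\appendix
\section{Comparison with the Joyce-Song invariants}

\begin{lemm}\label{lem-prod}
We have $\DT(\cM_1\times\cM_2)=\DT(\cM_1)\DT(\cM_2)$.
\end{lemm}

\begin{proof}
We prove $\mu(\bx_1\times\bx_2)=\mu(\bx_1)\mu(\bx_2)$ by induction on the level. At level zero this is the product formula for the Behrend function. So we may assume $G_1\ne1$.

Suppose $G_1$ has a character $\theta\ne0$, and consider \eqref{defect} for $\bx_1\times\bx_2$ and $\theta$. By (L3), only product tori $S_1\times S_2$ contribute. Their coefficients vanish unless $S_2=1$. Now compare with the identity $\Delta(\bx_1,\theta)\mu(\bx_2)=0$. All terms except those with $S=1$ agree by induction, so these agree too.

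If $G_1$ is semisimple, we argue in the same way with $\bx_1^\sharp\times\bx_2$, using the difference of the defects for the two signs of the scaling character. The only term not covered by induction is then that of $S=\CC^*$, and its coefficient is non-zero.
\end{proof}

Let $Y$ be a polarized Calabi-Yau three-fold with $H^1(\cO_Y)=0$. Consider the Gieseker semistable sheaves with a fixed reduced Hilbert polynomial. We assume that the polarization is generic, in the sense that the Euler form vanishes on all pairs of these sheaves. Let $\cM_\gamma$ be the stack of such sheaves of numerical class $\gamma$, rigidified by the scalars.

\begin{prop}\label{prop-JS}
The number $\DT(\cM_\gamma)$ equals the invariant $\overline{DT}{}^\gamma$ of \cite{JS}.
\end{prop}

\begin{proof}
Fix $k\gg0$, and let $P_\beta=\chi(E(k))$ for $E$ of class $\beta$. We truncate generating series to the classes of summands of semistable sheaves of class $\gamma$. Let $\cP_\beta$ be the stack of pairs $(E,s)$, where $E$ is semistable of class $\beta$ and $s\in H^0(E(k))$. It is a vector bundle over the stack of sheaves. So it is locally symmetric and has a good moduli space.

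Let $L=\det H^0(E(k))$. By the Hilbert-Mumford criterion, $\cP_\beta^{L^{-1}}$ is empty for $\beta\ne0$. The stack $\cP_\beta^L$ consists of the pairs for which $s$ lies in no proper subsheaf with the same reduced Hilbert polynomial. These are the stable pairs of \cite{JS}. Let $PI^\beta=\DT(\cP_\beta^L)$ be their invariant, with $PI^0=1$.

By (L3), the contributing tori are the groups $(\CC^*)^r$ that scale $E_1,\dots,E_r$ in a decomposition $E=E_0\oplus E_1\oplus\dots\oplus E_r$ with $s\in H^0(E_0(k))$. The corresponding part of $\Fix$ is the quotient of $\coprod\cP_{\beta_0}\times\cM_{\beta_1}\times\dots\times\cM_{\beta_r}$ by the symmetric group. By Serre duality and the vanishing of the Euler form, $\mathrm{Ext}^1(E,E)-\mathrm{Hom}(E,E)$ is a self-dual virtual representation of the torus. Hence
\[
\lambda(L^{\pm1})=\prod_{i=1}^r\Bigl(\pm\tfrac12(-1)^{P_{\beta_i}-1}P_{\beta_i}\Bigr).
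\]
Put $A=\sum_{\beta\ne0}(-1)^{P_\beta-1}P_\beta\DT(\cM_\beta)q^\beta$. By \eqref{eq-main} and Lemma \ref{lem-prod},
\[
\sum PI^\beta q^\beta=e^{A/2}\sum\DT(\cP_\beta)q^\beta,\qquad1=e^{-A/2}\sum\DT(\cP_\beta)q^\beta .
\]
Thus $\sum PI^\beta q^\beta=e^A$. When the Euler form vanishes, \cite[Theorem 5.27]{JS} is the same identity with $\overline{DT}{}^\beta$ in place of $\DT(\cM_\beta)$. Taking logarithms proves the proposition.
\end{proof}

\end{document}
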